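\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A direct proof of strong existence]{A direct proof of strong existence for free-discontinuity problems with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 46E30, 35B65}
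\keywords{free-discontinuity problems, generalized Orlicz growth, density lower bound, strong minimizers}

\begin{abstract}
We give a short proof of the theorem of Leone, Scilla, Solombrino and Verde on Ahlfors regularity and strong existence for free-discontinuity energies with generalized Orlicz growth. The decay of the energy is obtained from one explicit competitor, with no compactness argument. The proof also works under a weaker continuity assumption on the integrand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the minimization of energies whose principal part is
\begin{equation}\label{strong}
\int_{\Omega\setminus K}\varphi(x,|\nabla u|)\dx+\Hd(K\cap\Omega),
\end{equation}
where $K$ is closed and $u$ is a Sobolev function in $\Omega\setminus K$. The quadratic case goes back to the segmentation model of Mumford and Shah \cite{MS}. Here $\varphi$ is a generalized Orlicz function. Typical choices are
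\[
a(x)\psi(t),\qquad t^{p(x)},\qquad t^p+a(x)t^q .
\]

Minimizers are easy to find in the space $SBV$, with the discontinuity set $S_u$ in the role of $K$. To return to \eqref{strong} one must show that taking the closure of $S_u$ adds no $\Hd$-measure. This follows from the density bound
\begin{equation}\label{dlb}
\Hd(S_u\cap B_\rho(x))>\theta_0\rho^{d-1}\qquad\text{for $x\in\overline{S_u}$ and small $\rho$}.
\end{equation}
This strategy is due to De Giorgi, Carriero and Leaci \cite{DCL}, who treated power growth by contradiction and compactness. It was extended to non-homogeneous integrands with $p$-growth in \cite{FMT} and to variable exponents in \cite{LSSV1}. For the classical functional there are other approaches, such as the planar argument of \cite{DLF} and the monotonicity formula of \cite{BL}.

The generalized Orlicz case was settled by Leone, Scilla, Solombrino and Verde \cite{LSSV}, under the assumptions (H$_1$)--(H$_3$) recalled in Section~\ref{sec:main}. Theirs is the only proof we know at this level of generality. It is a blow-up argument, which uses a Poincar\'e inequality in $SBV^\varphi$ and a Lusin-type approximation, both derived from \cite{ARS}, together with maximal function estimates in Orlicz spaces and the biting lemma. These tools serve to identify a limit integrand, to prove lower semicontinuity along the blow-up sequence, and to show that its limit is a minimizer.

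\medskip
\noindent\emph{Description of our results.}
We reprove the Ahlfors-type estimate and the existence theorem of \cite{LSSV} (Theorems~\ref{thm:ahlfors} and~\ref{thm:main}) with none of these tools. Besides textbook material, we quote only the interior gradient bound for Sobolev minimizers of an autonomous integral, which is also an input of \cite{LSSV}.

The decay estimate, Lemma~\ref{lem:decay}, rests on three observations. First, in a ball of radius $\rho$ there is a natural slope $\lambda$, given by $\rho\,\varphi(x,\lambda)=1$, at which bulk and surface energies balance. We rescale so that $\rho=\lambda=1$, and truncate $u$ at distance $1$ from its median. Gradients larger than $1$ then behave like jumps: if the energy is $\e$, both contribute only $O(\e)$ to the total variation. Second, after mollification at a fixed scale this contribution costs $O(\e^p)$, which is negligible because $p>1$. By Jensen's inequality the rest of the energy does not increase. Third, replacing the mollified function by the minimizer of the frozen integral saves a fixed fraction of the bulk energy in a small ball $B_\tau$, up to $C\tau^d\e$. This follows by testing with the average of the two functions. Since the jump in $B_\tau$ has been removed as well, almost minimality bounds the whole energy in $B_\tau$ by $C\tau^d\e$.

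The iteration is also shorter than usual. It is enough that smallness of the energy persists at all smaller scales, for all centres in a ball. The jump set is then negligible in that ball, and Morrey's theorem shows that it is empty.

The argument gives somewhat more than is stated in \cite[Theorem~3.2]{LSSV}. We obtain \eqref{dlb} for the jump set alone, and not only for the total energy. Moreover, continuity of $\varphi$ in $x$ is needed only where $\varphi\lesssim\rho^{-1}$, rather than where $\varphi\lesssim\rho^{-d}$. For $t^p+a(x)t^q$ with $a\in C^{0,\gamma}$, this enlarges the admissible range from $q/p<1+\gamma/d$ to $q/p<1+\gamma$.

Several ingredients are borrowed. The scheme of a decay lemma followed by iteration, the truncation of $u$, and the return to $u$ across a well-chosen sphere come from \cite{DCL}. That mollification almost preserves the energy of a function with a small jump set, also in the presence of a Lipschitz weight, is an idea of Chambolle, Conti and Iurlano \cite{CCI}. They use it for the Griffith energy, within a compactness argument. Comparison with a frozen integral is the standard method in the Sobolev theory, see \cite{HO}. The final passage from the density bound to strong existence is classical \cite[Chapter~7]{AFP}.

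\medskip
\noindent\emph{Outlook.}
The range $q/p<1+\gamma$ is the one known for Sobolev minimizers that are a priori of class $C^{0,1-1/p}$, see \cite{BCM,HO2}. We do not know whether it is optimal here. Growth of type $t\log t$ remains out of reach, since the proof uses $p>1$ in an essential way.

\section{Basic notation and preliminaries}

Throughout, $d\ge2$, $\Omega\subset\R^d$ is open and bounded, and $1<p\le q<\infty$. We write $B_r=B_r(0)$, and $\kappa_m$ for the volume of the unit ball of $\R^m$. Unless otherwise indicated, $C$ denotes a constant depending only on $d,p,q$, which may change from line to line.

\subsection{Generalized Orlicz functions}

Let $\cN$ be the class of $\psi\in C^1([0,\infty))$ with $\psi(0)=0$ such that, on $(0,\infty)$, the derivative $\psi'$ is positive, $\psi'(t)/t^{p-1}$ is nondecreasing and $\psi'(t)/t^{q-1}$ is nonincreasing. Every $\psi\in\cN$ is convex, and integration gives
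\begin{equation}\label{growth}
p\psi(t)\le t\psi'(t)\le q\psi(t),\qquad
\min\{s^p,s^q\}\psi(t)\le\psi(st)\le\max\{s^p,s^q\}\psi(t)
\end{equation}
for $s,t\ge0$. We shall use two consequences. For $a,b\ge0$, $\theta\in(0,1]$ and $k\ge1$,
\begin{align}
\psi(a+b)&\le(1+\theta)^q\psi(a)+(2/\theta)^q\psi(b),\label{sum}\\
\psi'(a)\,b&\le (q/k)\,\psi(a)+k^{q-1}\psi(b).\label{young}
\end{align}
The first holds because $a+b\le\max\{(1+\theta)a,2b/\theta\}$. The second follows from $\psi'(a)(kb-a)\le\psi(kb)$, which is a consequence of convexity.

For $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ and a ball $B\subset\Omega$, let $\varphi_B^-(t)$ and $\varphi_B^+(t)$ be the infimum and the supremum of $\varphi(\cdot,t)$ on $B$. Following \cite{HO}, $\varphi$ satisfies (VA1) if there is a continuous nondecreasing $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ such that, for every ball $B\subset\Omega$ of radius $r$,
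\[
\varphi_B^+(t)\le(1+\omega(r))\,\varphi_B^-(t)\qquad\text{whenever }\ \omega(r)\le\varphi_B^-(t)\le 1/\Ld(B).
\]
For the integrands considered below and $A\subset\Omega$ open, $W^{1,\varphi}(A)$ is the space of $u\in W^{1,1}(A)$ such that $\varphi(\cdot,|u|)$ and $\varphi(\cdot,|\nabla u|)$ are integrable.

\subsection{$BV$ and $SBV$ functions}

We use the notation of \cite{AFP}. In particular, $S_u$ is the set where $u$ has no approximate limit, and $\tilde u$ is the approximate limit outside $S_u$. We use the chain rule in $BV$ and the following two inequalities for $U\in BV(B_1)$, see \cite[Chapter~3]{AFP}:
\begin{align}
\|U\|_{L^{d/(d-1)}(B_1)}&\le C|DU|(B_1)&&\text{if $0$ is a median of $U$},\label{sobolev}\\
\int_{B_{1/2}}|U(y-z)-U(y)|\dy&\le|z|\,|DU|(B_1)&&\text{if $|z|<1/2$}.\label{translation}
\end{align}

For a Radon measure $\mu$ on $\Omega$, let
\[
\Theta^*(\mu,x)=\limsup_{r\to0}\frac{\mu(B_r(x))}{\kappa_{d-1}r^{d-1}}.
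\]
By \cite[Theorem~2.56]{AFP}, for every Borel set $A\subset\Omega$ and every $t>0$,
\begin{align}
\Theta^*(\mu,\cdot)\le t\ \text{ on }A\quad&\Longrightarrow\quad\mu(A)\le2^{d-1}t\,\Hd(A),\label{dens1}\\
\Theta^*(\mu,\cdot)\ge t\ \text{ on }A\quad&\Longrightarrow\quad\mu(A)\ge t\,\Hd(A).\label{dens2}
\end{align}

\subsection{Auxiliary results}

The next estimate concerns Sobolev functions only. For $\psi$ of class $C^2$ on $(0,\infty)$ it is classical, see \cite{Lie} and \cite[Lemma~4.12]{HO}.

\begin{proposition}\label{prop:lip}
Let $\psi\in\cN$ and $v\in C^1(\overline{B_R})$, and let $h$ minimize $\int_{B_R}\psi(|\nabla w|)\dy$ among $w\in v+W^{1,1}_0(B_R)$. Then
\[
\esssup_{B_{R/2}}\psi(|\nabla h|)\le CR^{-d}\int_{B_R}\psi(|\nabla h|)\dy .
\]
\end{proposition}

In this form it is a case of \cite[Theorem~1.1]{MM}. That theorem gives the estimate for every convex integrand $\Phi\in C^1(\R^d)\cap W^{2,1}_{\rm loc}(\R^d)$ with $\Phi\ge\Phi(0)=0$ whose Hessian has essentially bounded eigenvalue ratio, with a constant depending only on $d$ and on this bound. If $\psi\in\cN$, then $\psi'$ is locally Lipschitz on $(0,\infty)$ and $p-1\le t\psi''(t)/\psi'(t)\le q-1$ a.e. The Hessian of $\Phi(\xi)=\psi(|\xi|)$ has eigenvalues $\psi''(|\xi|)$ and $\psi'(|\xi|)/|\xi|$, which are $O(|\xi|^{p-2})$ near $0$, so the theorem applies. The minimizer $h$ exists by the direct method.

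We now estimate how much energy is saved in passing from $v$ to $h$. Set
\[
\beta:=1-2^{(1-p)/2}\in(0,1).
\]

\begin{lemma}\label{lem:gain}
In the setting of Proposition~\ref{prop:lip}, for $0<r\le R/2$,
\[
\int_{B_R}\psi(|\nabla h|)\dy\le\Big(1+C\frac{r^d}{R^d}\Big)\int_{B_R}\psi(|\nabla v|)\dy-\beta\int_{B_r}\psi(|\nabla v|)\dy .
\]
\end{lemma}

\begin{proof}
Let $w=(v+h)/2$. By convexity, $2\psi(|\nabla w|)\le\psi(|\nabla v|)+\psi(|\nabla h|)$. By \eqref{sum} with $(1+\theta)^q=2^{(p-1)/2}$, and since $\psi(t/2)\le2^{-p}\psi(t)$, we also have
\[
2\psi(|\nabla w|)\le(1-\beta)\psi(|\nabla v|)+C\psi(|\nabla h|).
\]
Use the first inequality outside $B_r$ and the second in $B_r$. Since $w$ is a competitor for $h$,
\[
2\int_{B_R}\psi(|\nabla h|)\le\int_{B_R}\psi(|\nabla v|)+\int_{B_R}\psi(|\nabla h|)-\beta\int_{B_r}\psi(|\nabla v|)+C\int_{B_r}\psi(|\nabla h|).
\]
By Proposition~\ref{prop:lip} and minimality, the last term is at most $C(r/R)^d\int_{B_R}\psi(|\nabla v|)$.
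\end{proof}

\section{Free-discontinuity functionals with non-standard growth}\label{sec:main}

For $u\in SBV_{\rm loc}(\Omega)$ and a Borel set $A\subset\Omega$, define
\[
F(u,A):=\int_A\varphi(x,|\nabla u|)\dx+\Hd(S_u\cap A).
\]
In our notation, the assumptions of \cite{LSSV} on $\varphi$ read as follows.
\begin{itemize}
\item[(H$_1$)] $\varphi$ is measurable in $x$, and $\varphi(x,\cdot)$ is convex and of class $C^1([0,\infty))$, with $\varphi(x,0)=0$.
\item[(H$_2$)] For some $L\ge1$ and all $x\in\Omega$, $\varphi(x,\cdot)\in\cN$ and $1/L\le\partial_t\varphi(x,1)\le L$.
\item[(H$_3$)] $\varphi$ satisfies (VA1).
\end{itemize}
Conditions (H$_1$) and (H$_2$) are in force from now on. By \eqref{growth} they give
\begin{equation}\label{pq}
\frac1{Lq}\min\{t^p,t^q\}\le\varphi(x,t)\le\frac Lp\max\{t^p,t^q\}.
\end{equation}
For $M\ge1$ set
\[
\delta_M(\rho):=\sup\big\{\rho\,|\varphi(y,t)-\varphi(x,t)|:\ y\in B_\rho(x)\subset\Omega,\ \ \rho\,\varphi(x,t)\le M\big\},
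\]
with $\sup\emptyset=0$. In place of (H$_3$) we shall only need:
\begin{itemize}
\item[(H$_3'$)] $\delta_M(\rho)\to0$ as $\rho\to0$, for every $M\ge1$.
\end{itemize}

\emph{Condition {\rm(H$_3$)} implies {\rm(H$_3'$)}.} Indeed, let $B=B_\rho(x)$, $\rho\varphi(x,t)\le M$ and $M\kappa_d\rho^{d-1}\le1$, so that $\varphi_B^-(t)\le1/\Ld(B)$. If $\varphi_B^-(t)\ge\omega(\rho)$, then (VA1) gives $\rho(\varphi_B^+(t)-\varphi_B^-(t))\le M\omega(\rho)$. Otherwise $\varphi_B^-(t)<1$, and \eqref{pq} gives $\varphi_B^+(t)\le C(L,p,q)$. Thus, for such $\rho$,
\begin{equation}\label{modulus}
\delta_M(\rho)\le M\omega(\rho)+C(L,p,q)\,\rho .
\end{equation}

For $\varphi=t^p+a(x)t^q$ with $0\le a\in C^{0,\gamma}(\overline\Omega)$, one has $\delta_M(\rho)\le[a]_{C^{0,\gamma}}M^{q/p}\rho^{1+\gamma-q/p}$. Hence (H$_3'$) holds when $q/p<1+\gamma$, whereas (H$_3$) in general requires $q/p<1+\gamma/d$, see \cite[Section~2]{HO}.

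If $F(u,\cdot)$ is locally finite and $B\Subset\Omega$ is a ball, the deviation from minimality is
\[
\Dev(u,B):=\sup\big\{F(u,B)-F(w,B):\ w\in SBV_{\rm loc}(\Omega),\ \{w\ne u\}\Subset B\big\}.
\]
For $\eta\ge0$, the class $\mathcal M_\eta(\Omega)$ of \emph{quasi-minimizers} consists of those $u$ with $\Dev(u,B_\rho(x))\le\eta\rho^d$ for all $B_\rho(x)\Subset\Omega$.

\subsection{A decay lemma}

The case $M=1$ of the following lemma suffices for the results of \cite{LSSV}. Larger values of $M$ are used only to bound the jump set alone from below.

\begin{lemma}[Decay estimate]\label{lem:decay}
There are $C_1,N\ge1$, depending only on $d,p,q$, with the following property. Let $0<\tau\le1/16$, $0<\e\le\tau^N$, $M\ge1$ and $B_\rho(x)\Subset\Omega$. If $\delta_M(\rho)\le\e^2$ and
\begin{gather*}
F(u,B_\rho(x))\le M\e\rho^{d-1},\qquad \Hd(S_u\cap B_\rho(x))\le\e\rho^{d-1},\\
\Dev(u,B_\rho(x))\le\e^2\rho^{d-1},
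\end{gather*}
then $F(u,B_{\tau\rho}(x))\le C_1\tau^dM\e\rho^{d-1}$.
\end{lemma}

\begin{proof}
Put $\theta=\tau^d$ and $\sigma=\theta^{q+1}$. These are fixed powers of $\tau\le1/16$, so for $N=N(d,p,q)$ large enough
\begin{equation}\label{small}
\e\le\sigma,\qquad\e^{1/(d-1)}\le\theta,\qquad\e^{p-1}\le\sigma^{dp+1},\qquad C_*\sigma^{-d}\e\le1 .
\end{equation}
Here $C_*=C_*(d,p,q)$ is the larger of the constants in \eqref{nusigma} and \eqref{Hbound} below; it does not depend on $N$. A subscript $\sigma$ denotes convolution with a standard even mollifier supported in $B_\sigma$.

\medskip
\noindent\emph{Step 1: Rescaling.}
Define $\lambda>0$ by $\rho\varphi(x,\lambda)=M$, and set
\[
f(y,t):=\frac\rho M\,\varphi(x+\rho y,\lambda t),\qquad\psi(t):=f(0,t).
\]
Then $f(y,\cdot)\in\cN$ for all $y\in B_1$, and
\begin{equation}\label{freeze}
\psi(1)=1,\qquad|f(y,t)-\psi(t)|\le\e^2\quad\text{for }y\in B_1,\ 0\le t\le1 .
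\end{equation}
Replace $u$ by $y\mapsto u(x+\rho y)/(\lambda\rho)$, and subtract a constant so that $0$ is a median of $u$ in $B_1$. After division by $M\rho^{d-1}$, the functional becomes
\[
E(w,A):=\int_Af(y,|\nabla w|)\dy+\frac1M\Hd(S_w\cap A).
\]
Writing $e(y):=f(y,|\nabla u(y)|)$, we have
\begin{equation}\label{hyp}
\int_{B_1}e\dy\le\e,\qquad\Hd(S_u)\le\e,\qquad E(u,B_1)\le E(w,B_1)+\e^2
\end{equation}
for all $w\in SBV(B_1)$ with $\{w\ne u\}\Subset B_1$. We must show that $E(u,B_\tau)\le C\theta\e$.

\medskip
\noindent\emph{Step 2: Truncation.}
Let $\bar u:=\max\{-1,\min\{u,1\}\}$, and set
\[
G:=|\nabla u|\chi_{\{|\nabla u|\le1\}},\qquad\nu:=|\nabla u|\chi_{\{|\nabla u|>1\}}\Ld+2\Hd\res S_u .
\]
By convexity and \eqref{freeze}, $f(y,t)\ge tf(y,1)\ge t/2$ for $t\ge1$. Therefore
\begin{equation}\label{split}
|D\bar u|\le G\Ld+\nu,\qquad\psi(G)\le e+\e^2,\qquad\nu(B_1)\le4\e .
\end{equation}
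Let $\Psi(t):=\sign(t)\psi(|t|)$ and $U:=\Psi(\bar u)$. Since $0\le\Psi'\le q$ on $[-1,1]$, the chain rule, \eqref{young} and \eqref{split} give, for $k\ge1$,
\[
|DU|(B_1)\le\int_{B_1}\psi'(|\bar u|)\,G\dy+q\,\nu(B_1)\le\frac qk\int_{B_1}|U|\dy+Ck^{q-1}\e .
\]
As $0$ is a median of $U$, by \eqref{sobolev} we can absorb the integral of $|U|$ by taking $k=k(d,q)$ large. Hence $|DU|(B_1)\le C\e$.

This bound has two consequences. First, $|U|=1$ on $\{|u|>1\}$, so \eqref{sobolev} and \eqref{small} yield
\begin{equation}\label{tail}
\Ld(\{|u|>1\})\le C\e^{d/(d-1)}\le C\theta\e .
\end{equation}
Second, $\psi(|a-b|/2)\le|\Psi(a)-\Psi(b)|$ for all $a,b\in\R$, because the integral of $\psi'(|t|)$ over an interval of given length is least when the interval is centred at $0$. Define
\[
\Delta:=\tfrac12\,|(\bar u_\sigma)_\sigma-\bar u|\,\chi_{B_{1/2}},\qquad\text{so that }0\le\Delta\le1 .
\]
Jensen's inequality and \eqref{translation} give
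\begin{equation}\label{close}
\int_{B_1}\psi(\Delta)\dy\le\sup_{|z|\le2\sigma}\int_{B_{1/2}}|U(y-z)-U(y)|\dy\le C\sigma\e .
\end{equation}

\medskip
\noindent\emph{Step 3: Mollification.}
The function $v:=\bar u_\sigma$ is smooth on $\overline{B_{3/4}}$. There, by \eqref{split}, $|\nabla v|\le G_\sigma+\nu_\sigma$ and
\begin{equation}\label{nusigma}
\nu_\sigma\le C\sigma^{-d}\e\le1 .
\end{equation}
Thus $\psi(\nu_\sigma)\le\nu_\sigma^p\le C\sigma\e$ by \eqref{growth} and \eqref{small}, while $\psi(G_\sigma)\le e_\sigma+\e^2$ by Jensen's inequality. Since $\theta^{-q}\sigma=\theta$, inequality \eqref{sum} gives the pointwise bound
\begin{equation}\label{pointwise}
\psi(|\nabla v|)\le(1+\theta)^qe_\sigma+C\theta\e\qquad\text{in }B_{3/4}.
\end{equation}
In particular $\int_{B_{3/4}}\psi(|\nabla v|)\dy\le C\e$.

\medskip
\noindent\emph{Step 4: Replacement.}
Let $h$ minimize $\int_{B_{1/4}}\psi(|\nabla w|)\dy$ in $v+W^{1,1}_0(B_{1/4})$, and extend it by $v$ to $B_{3/4}$. We mollify once more and put $H:=h_\sigma$ on $B_{1/2}$. Then $H=(\bar u_\sigma)_\sigma$ in $B_{1/2}\setminus B_{1/3}$. By Jensen's inequality and minimality,
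\begin{equation}\label{Hbound}
\psi(|\nabla H|)\le\big(\psi(|\nabla h|)\big)_\sigma\le C\sigma^{-d}\e\le1 .
\end{equation}
Hence $|\nabla H|\le1$, so that \eqref{freeze} applies to $|\nabla H|$.

Fix $\zeta\in C_c^\infty(B_{1/2};[0,1])$ with $\zeta=1$ on $B_{1/3}$ and $|\nabla\zeta|\le C$. Let
\[
W:=\zeta_\sigma-\beta\chi_{B_{2\tau}} .
\]
Since $\sigma\le\tau\le1/16$, we have $\zeta_\sigma=1$ on $B_{1/4}$, $0\le W\le1$, $W=0$ outside $B_{3/4}$, and $W_\sigma\le\zeta-\beta\chi_{B_\tau}+C\sigma$. We apply in turn \eqref{freeze} and \eqref{Hbound}, Lemma~\ref{lem:gain} with $R=1/4$ and $r=2\tau$, and \eqref{pointwise}. As the mollifier is even, we obtain
\begin{equation}\label{gain}
\begin{split}
\int\zeta f(y,|\nabla H|)\dy&\le\int\zeta_\sigma\,\psi(|\nabla h|)\dy+C\theta\e\\
&\le\int W\psi(|\nabla v|)\dy+C\theta\e\\
&\le\int_{B_1}W_\sigma\,e\dy+C\theta\e\\
&\le\int_{B_1}\zeta e\dy-\beta\int_{B_\tau}e\dy+C\theta\e .
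\end{split}
\end{equation}

\medskip
\noindent\emph{Step 5: Comparison.}
By \eqref{tail} and integration in polar coordinates, there is $s\in(1/2,1)$ such that $\Gamma:=\{y\in\partial B_s\setminus S_u:|\tilde u(y)|>1\}$ satisfies $\Hd(\Gamma)\le C\theta\e$. Define $w\in SBV(B_1)$ by
\[
w:=\begin{cases}\zeta H+(1-\zeta)\bar u&\text{in }B_s,\\ u&\text{in }B_1\setminus B_s.\end{cases}
\]
This function is smooth in $B_{1/3}$. At points of $\partial B_s\setminus(S_u\cup\Gamma)$, the functions $u$ and $\bar u$ have the same approximate limit. Hence $S_w\subset(S_u\setminus B_{1/3})\cup\Gamma$, and
\begin{equation}\label{surface}
\Hd(S_w)\le\Hd(S_u)-\Hd(S_u\cap B_\tau)+C\theta\e .
\end{equation}
Moreover $|\nabla w|\le\zeta|\nabla H|+(1-\zeta)|\nabla u|+C\Delta$ a.e.\ in $B_1$. By \eqref{sum} and the convexity of $f(y,\cdot)$,
\[
f(y,|\nabla w|)\le(1+\theta)^q\big[\zeta f(y,|\nabla H|)+(1-\zeta)e\big]+C\theta^{-q}f(y,\Delta).
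\]
By \eqref{freeze} and \eqref{close}, the integral of the last term is at most $C\theta^{-q}(\sigma\e+\e^2)\le C\theta\e$. By \eqref{gain}, the bracket has integral at most $C\e$, so dropping the factor $(1+\theta)^q$ costs at most $C\theta\e$. Using \eqref{gain} again, we get
\[
\int_{B_1}f(y,|\nabla w|)\dy\le\int_{B_1}e\dy-\beta\int_{B_\tau}e\dy+C\theta\e .
\]
Together with \eqref{surface}, this gives $E(w,B_1)\le E(u,B_1)-\beta E(u,B_\tau)+C\theta\e$. The last inequality in \eqref{hyp} now yields $\beta E(u,B_\tau)\le C\theta\e$.
\end{proof}

\subsection{Ahlfors-type regularity and strong minimizers}

The following statement contains \cite[Theorem~3.2]{LSSV}. On the dependence of the constants, see Remark~\ref{rem:constants}.

\begin{theorem}[Ahlfors-type regularity]\label{thm:ahlfors}
Let $\varphi$ satisfy {\rm(H$_1$)}, {\rm(H$_2$)}, and either {\rm(H$_3$)} or {\rm(H$_3'$)}. There are $\theta_0,\rho_0>0$, depending only on $d,p,q$, and $r_0>0$, depending also on $\varphi$, such that every $u\in\mathcal M_\eta(\Omega)$ satisfies
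\begin{equation}\label{ahlfors}
\theta_0\rho^{d-1}<\Hd(S_u\cap B_\rho(x))\le F(u,B_\rho(x))\le d\kappa_d\rho^{d-1}+\eta\rho^d
\end{equation}
for all $B_\rho(x)\subset\Omega$ with $x\in\overline{S_u}$, $\eta\rho\le\rho_0$ and $\rho\le r_0$. The last restriction can be dropped if $\theta_0$ is multiplied by $\min\{1,r_0/\operatorname{diam}\Omega\}^{d-1}$. Moreover,
\begin{equation}\label{closed}
\Hd\big((\overline{S_u}\setminus S_u)\cap\Omega\big)=0 .
\end{equation}
Under {\rm(H$_3$)}, $r_0$ depends on $\varphi$ only through $L$ and $\omega$.
\end{theorem}

\begin{proof}
For $r<r'<\rho$, compare $u$ with $u\chi_{\Omega\setminus B_r(x)}$ in $B_{r'}(x)$. This gives $F(u,B_r(x))\le d\kappa_d\rho^{d-1}+\eta\rho^d$. Letting $r\to\rho$ proves the upper bound, for every ball contained in $\Omega$.

Let $\Lambda=d\kappa_d+1$. Choose successively $\tau_1,\e_1,\tau_2,\e_2\in(0,1/16]$, depending only on $d,p,q$, such that
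\begin{gather*}
C_1\tau_1\le1,\qquad\e_1\le\tau_1^N,\qquad(2/\tau_1)^{d-1}\e_1<\kappa_{d-1},\\
C_1\Lambda\tau_2\le2^{1-d}\e_1,\qquad\e_2\le\min\{\e_1,\tau_2^N\}.
\end{gather*}
Put $\theta_0=\e_2/2$, $\rho_0=\e_2^2$ and $M=\Lambda/\e_2$. Choose $r_0$ so that $\delta_1(r)\le\delta_M(r)\le\e_2^2$ for all $r\le r_0$; under (H$_3$) this is done by means of \eqref{modulus}. Call $\rho$ \emph{admissible} if $\rho\le r_0$ and $\eta\rho\le\rho_0$. For such radii, the assumptions of Lemma~\ref{lem:decay} on the modulus and on $\Dev$ hold both for the pair $(\e_1,1)$ and for the pair $(\e_2,M)$.

\medskip
\noindent\emph{Step 1: Lower bound for the energy.}
Let $x\in\overline{S_u}$ and $B_\rho(x)\Subset\Omega$, with $\rho$ admissible. We claim that
\begin{equation}\label{energy}
F(u,B_\rho(x))>\e_1(\rho/2)^{d-1}.
\end{equation}
Suppose not, and let $y\in V:=B_{\rho/2}(x)$. Then $F(u,B_r(y))\le\e_1r^{d-1}$ for $r=\rho/2$. By Lemma~\ref{lem:decay} with parameters $(\tau_1,\e_1,1)$, this inequality passes from $r$ to $\tau_1r$. By induction and monotonicity,
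\begin{equation}\label{morrey}
F(u,B_r(y))\le\tau_1^{1-d}\e_1r^{d-1}\qquad\text{for all }y\in V,\ 0<r\le\rho/2 .
\end{equation}
Apply \eqref{dens1} to $\mu=\Hd\res S_u$ and $A=S_u\cap V$. We find
\[
\Hd(S_u\cap V)\le\frac{(2/\tau_1)^{d-1}\e_1}{\kappa_{d-1}}\,\Hd(S_u\cap V).
\]
The measure is finite and the factor is less than $1$. So $\Hd(S_u\cap V)=0$, and $u\in W^{1,1}(V)$.

By \eqref{pq}, \eqref{morrey} and H\"older's inequality, $\int_{B_r(y)}|\nabla u|\le c\,r^{d-1/p}$ for all balls $B_r(y)\subset V$, with $c$ independent of $y$ and $r$. Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GT} shows that $u$ has a representative in $C^{0,1-1/p}_{\rm loc}(V)$. Thus $S_u\cap V=\emptyset$, which contradicts $x\in\overline{S_u}$.

\medskip
\noindent\emph{Step 2: Lower bound for the jump set.}
For the same balls, $F(u,B_\rho(x))\le\Lambda\rho^{d-1}=M\e_2\rho^{d-1}$ by the upper bound. If $\Hd(S_u\cap B_\rho(x))\le\e_2\rho^{d-1}$, then Lemma~\ref{lem:decay} with parameters $(\tau_2,\e_2,M)$ gives
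\[
F(u,B_{\tau_2\rho}(x))\le C_1\Lambda\tau_2\,(\tau_2\rho)^{d-1}\le\e_1(\tau_2\rho/2)^{d-1}.
\]
This contradicts \eqref{energy} for the radius $\tau_2\rho$. So $\Hd(S_u\cap B_\rho(x))>2\theta_0\rho^{d-1}$. Approximation from inside gives \eqref{ahlfors} for $B_\rho(x)\subset\Omega$. If $\rho>r_0$, it suffices to apply \eqref{ahlfors} to $B_{r_0}(x)$ and to use $\rho\le\operatorname{diam}\Omega$.

Finally, on $A=(\overline{S_u}\setminus S_u)\cap\Omega$ we have $\Theta^*(\mu,\cdot)\ge\theta_0/\kappa_{d-1}$, while $\mu(A)=0$. Hence \eqref{closed} follows from \eqref{dens2}.
\end{proof}

We turn to existence. Given $\alpha>0$, $m\ge1$ and $g\in L^\infty(\Omega)$, let
\begin{align*}
\mathcal F(u)&:=F(u,\Omega)+\alpha\int_\Omega|u-g|^m\dx,\\
\mathcal G(K,u)&:=\int_{\Omega\setminus K}\big(\varphi(x,|\nabla u|)+\alpha|u-g|^m\big)\dx+\Hd(K\cap\Omega).
\end{align*}
The first functional is defined on $SBV(\Omega)$. The second is defined for $K\subset\R^d$ closed and $u\in W^{1,\varphi}(\Omega\setminus K)$.

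\begin{theorem}\label{thm:main}
Under the assumptions of Theorem~\ref{thm:ahlfors}, $\mathcal F$ has a minimizer $u\in SBV(\Omega)\cap L^\infty(\Omega)$, and the pair $(\overline{S_u},u)$ minimizes $\mathcal G$.
\end{theorem}

\begin{proof}
Let $\hat w$ denote the truncation of $w$ at the levels $\pm\|g\|_\infty$. This operation increases no term of $\mathcal F$ or $\mathcal G$. We may therefore take a minimizing sequence $(u_j)$ for $\mathcal F$ with $\|u_j\|_\infty\le\|g\|_\infty$. By \eqref{pq}, the quantities $\|\nabla u_j\|_{L^p}$ and $\Hd(S_{u_j})$ are bounded. By Ambrosio's theorem \cite[Theorems~4.7 and~4.8]{AFP}, a subsequence converges in $L^1$ to some $u\in SBV(\Omega)$, with $\nabla u_j\rightharpoonup\nabla u$ in $L^1$ and $\Hd(S_u)\le\liminf_j\Hd(S_{u_j})$. The bulk term is convex in the gradient and, by Fatou's lemma, lower semicontinuous on $L^1$. It is therefore weakly lower semicontinuous. So $u$ minimizes $\mathcal F$, and $\|u\|_\infty\le\|g\|_\infty$.

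If $\{w\ne u\}\Subset B_\rho(x)\Subset\Omega$, then $\mathcal F(u)\le\mathcal F(\hat w)$ gives
\[
F(u,B_\rho(x))\le F(w,B_\rho(x))+\alpha\kappa_d(2\|g\|_\infty)^m\rho^d .
\]
Thus $u$ is a quasi-minimizer, and \eqref{closed} holds. It follows that $u\in W^{1,\varphi}(\Omega\setminus\overline{S_u})$ and $\mathcal G(\overline{S_u},u)=\mathcal F(u)$.

Now let $\mathcal G(K,w)<\infty$. Then $\hat w\in L^\infty\cap W^{1,1}(\Omega\setminus K)$ and $\Hd(K\cap\Omega)<\infty$. By \cite[Proposition~4.4]{AFP}, this implies $\hat w\in SBV(\Omega)$ and $\Hd(S_{\hat w}\setminus K)=0$. Hence
\[
\mathcal G(\overline{S_u},u)=\mathcal F(u)\le\mathcal F(\hat w)\le\mathcal G(K,w).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:constants}
In the arXiv version of \cite[Theorem~3.2]{LSSV}, the radii are restricted only by $\rho<\rho_0/\eta$, and only the dependence of the constants on $d,p,q$ is displayed. The compactness argument there is carried out for a fixed $\varphi$. Some dependence on $\varphi$, as in Theorem~\ref{thm:ahlfors}, is unavoidable, as the following example with $d=p=q=2$ shows.

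Let $u_0$ be the truncation of $4x_1/|x_2|$ at $\pm1$. For small $\ell>0$, choose a smooth $a:\R^2\to[\ell^2,1]$ with $a=1$ on $B_{2\ell}\cup\{|x_2|\le|x_1|\}$ and $a=\ell^2$ outside $B_{3\ell}\cup\{|x_2|\le4|x_1|\}$. Let $u$ minimize $\int_{B_2}a|\nabla u|^2\dx+\mathcal H^1(S_u)$ among the $SBV$ functions equal to $u_0$ outside $B_1$. Testing with $u_0\chi_{B_2\setminus B_{3\ell}}$ shows that the minimum is at most $C\ell$.

Suppose that $S_u\cap B_{1/2}=\emptyset$. Then most rays from the origin in the cone $\{|x_2|\le|x_1|\}$ miss $S_u$. On most of these rays, the Cauchy--Schwarz inequality gives $|u-\sign x_1|^2\le C\ell\log(2/\ell)$ for $\ell<|x|<2$. Poincar\'e's inequality in $B_{2\ell}$ then bounds the energy from below by an absolute constant, which is impossible for small $\ell$. So there is $x\in S_u\cap B_{1/2}$ with $F(u,B_{1/2}(x))\le C\ell$.

The function $R^{1/2}u(\cdot/R)$ belongs to $\mathcal M_0(B_R)$ for $\varphi=a(x/R)t^2$, and has the same density ratios as $u$. For $R$ large, this integrand satisfies (H$_1$)--(H$_3$) with $\omega(r)=\min\{r,1\}$. Letting $\ell\to0$ shows that no lower bound valid for all radii can be independent of $L$.
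\end{remark}

\end{document}
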